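\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\bg}{\bar g}
\newcommand{\RT}{\mathcal R_T}
\newcommand{\ind}{\mathbf 1}

\title{Sharp High-Probability Convergence of Adam under Relaxed Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Adam, with both corrective terms and no clipping, on non-convex problems whose gradient noise has squared scale $\sigma_0^2+\sigma_1^2\|\nabla f\|^p$. For $\beta_2=1-c/T$ and $\epsilon\asymp T^{-1/2}$, Hong and Lin proved a $\mathrm{polylog}(T/\delta)/\sqrt T$ rate with probability $1-\delta$ when the noise is sub-Gaussian and $p<4$. We show that the exact range is $p<6$, and that the exact worst-case rate at fixed confidence is $\log T/\sqrt T$. We then remove the tail assumption. With a shorter second-moment memory and any fixed $\epsilon$, Adam attains the rate $\sqrt{\log(1/\delta)/T}$ under second moments alone, for every $p$ and under generalized smoothness. The best previous dependence on $\delta$ in this setting was $\delta^{-1/2}$. The result extends to infinite variance with the optimal exponent. Finally, we prove that when $\epsilon\le T^{-2/5}$, no choice of step-size and $\beta_2$ gives such a guarantee.
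\end{abstract}

\section{Introduction}

Consider the problem of minimizing a non-convex function $f:\R^d\to\R$ from unbiased stochastic gradients. The quality of iterates $x_1,\dots,x_T$ is usually measured by
\[
\RT=\frac1T\sum_{s=1}^T\|\nabla f(x_s)\|^2 .
\]
For smooth $f$, stochastic gradient descent (SGD) achieves $\E\RT=O(1/\sqrt T)$, even when the noise variance is affine in $\|\nabla f\|^2$ \cite{BCN}. In high dimension no first-order method is faster \cite{ACD}.

Adam \cite{KB} is harder to analyze, because its coordinate-wise step-sizes depend on the current noise. Hong and Lin \cite[Theorem 3.1]{HL} treated sub-Gaussian noise of squared scale $\sigma_0^2+\sigma_1^2\|\nabla f\|^p$ with $p<4$. They proved that $\RT=O(\log^\kappa(T/\delta)/\sqrt T)$ with probability $1-\delta$. Their exponent is $\kappa=5$ for $p\le2$ and tends to infinity as $p\uparrow4$, and they list the logarithmic gap as a limitation. More recently, Jin et al.\ \cite{JLZ,JCC} replaced the tail assumption by a second-moment assumption. Their bounds carry a factor $\delta^{-1/2}$, which is unavoidable for their choice $\beta_2=1-1/T$ \cite{JCC}.

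Ideally, one would have the rate $1/\sqrt T$ with logarithmic dependence on $1/\delta$, under second moments alone, for every $p$, and for a very small stabilizer $\epsilon$. We determine how much of this is true.
\begin{itemize}
\item \emph{With the hyper-parameters of \cite{HL}}, the rate at fixed confidence is $\log T/\sqrt T$ for every $p<6$ (Theorem \ref{thm:main}). The logarithm is necessary, and Adam can diverge when $p\ge6$ (Theorem \ref{thm:lower}).
\item \emph{With any fixed $\epsilon$} and a smaller $\beta_2$, the rate is $\sqrt{\log(1/\delta)/T}$ under second moments alone, for every $p$ and under generalized smoothness (Theorem \ref{thm:general}). The same theorem covers heavy-tailed noise. A larger $\epsilon$ gives the expression in the lower bound of \cite{ACD} up to a constant factor (Theorem \ref{thm:constant}).
\item \emph{With a very small $\epsilon$} and second moments alone, the ideal statement is false for every step-size and $\beta_2$ (Theorem \ref{thm:small}). A polylogarithmic version survives for an observable half of the iterates (Theorem \ref{thm:half}).
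\end{itemize}
Table \ref{tab} compares these results with the closest earlier ones.

\begin{table}[t]
\centering
\caption{High-probability bounds for Adam, leading terms. The bound marked $\dagger$ averages over half of the iterates.}\label{tab}
\resizebox{\linewidth}{!}{
\begin{tabular}{llcccl}
\toprule
 & Noise & Smooth & $1-\beta_2$ & $\epsilon$ & Rate\\
\midrule
\cite[Thm.\ 3.1]{HL} & sub-Gaussian, $p<4$ & $L$ & $c/T$ & $T^{-1/2}$ & $\log^\kappa(T/\delta)/\sqrt T$, $\kappa\ge5$\\
\cite[Thm.\ 4.1]{HL} & sub-Gaussian, $p<4$ & $(L_0,L_q)$ & $c/T$ & $T^{-1/2}$ & $\mathrm{polylog}(T/\delta)/\sqrt T$\\
\cite{JLZ} & bounded variance & $L$ & $1/T$ & fixed & $\mathrm{polylog}(1/\delta)/\sqrt{\delta T}$\\
\cite{JCC} & second moment, any $p$ & $(L_0,L_q)$ & $1/T$ & fixed & $\mathrm{polylog}(1/\delta)/\sqrt{\delta T}$\\
\midrule
Thm.\ \ref{thm:main} & sub-Gaussian, $p<6$ & $L$ & $c/T$ & $T^{-1/2}$ & $(\log T+\mathrm{polylog}(1/\delta))/\sqrt T$\\
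Thm.\ \ref{thm:half} & second moment, $p<4$ & $L$ & $\asymp\log(1/\delta)/T$ & small & $\mathrm{polylog}(1/(\epsilon\delta))/\sqrt T\ ^\dagger$\\
Thm.\ \ref{thm:general} & second moment, any $p$ & $(L_0,L_q)$ & $\sqrt{\log(1/\delta)/T}$ & fixed & $\sqrt{\log(1/\delta)/T}$\\
\bottomrule
\end{tabular}}
\end{table}

\paragraph{Notations.} The norm $\|\cdot\|$ is Euclidean. Products, quotients, roots, absolute values and inequalities of vectors are coordinate-wise. We write $\log^+=\max\{\log,0\}$, $\bar p=\max\{p,2\}$, and $\Lambda=\log(\ee/\delta)$ for $\delta\in(0,1)$. The letters $K$ and $k$ denote large and small positive constants. They may change from line to line and never depend on $T$ or $\delta$.

\section{Problem setup and algorithm}

The objective $f$ is continuously differentiable. An oracle returns $g(x,z)$, where a fresh independent sample $z$ is drawn at each query. Let $\xi(x,z)=g(x,z)-\nabla f(x)$.

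\paragraph{Assumptions.} We always assume the first two conditions below. The last two are alternative noise models, with $\sigma_0>0$ and $\sigma_1,p\ge0$.
\begin{itemize}
\item[(A1)] $f^*=\inf f>-\infty$. We write $\Delta_1=f(x_1)-f^*$.
\item[(A2)] $\E\,g(x,z)=\nabla f(x)$ for all $x$.
\item[(A3)] $\E\exp\big(\|\xi(x,z)\|^2/(\sigma_0^2+\sigma_1^2\|\nabla f(x)\|^p)\big)\le\ee$ for all $x$.
\item[(A3$'$)] $\E\|\xi(x,z)\|^2\le\sigma_0^2+\sigma_1^2\|\nabla f(x)\|^p$ for all $x$.
\end{itemize}
Condition (A3) is the model of \cite{HL}. It implies (A3$'$), which for $p=2$ is the classical affine variance condition.

\begin{algorithm}[h]
\caption{Adam}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $T$, $x_1$, $\beta_1$, $\beta_2$, $\eta>0$, $\epsilon>0$; set $m_0=v_0=0$.
\FOR{$s=1,\dots,T$}
\STATE $g_s=g(x_s,z_s)$;\quad $m_s=\beta_1m_{s-1}+(1-\beta_1)g_s$;\quad $v_s=\beta_2v_{s-1}+(1-\beta_2)g_s^2$;
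\STATE $\hat m_s=m_s/(1-\beta_1^s)$;\quad $\hat v_s=v_s/(1-\beta_2^s)$;\quad $x_{s+1}=x_s-\eta\,\hat m_s/(\sqrt{\hat v_s}+\epsilon)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{Adam.} Algorithm \ref{alg} is the method of \cite{KB} and coincides with Algorithm 1 of \cite{HL}. Throughout, $\beta_1\in[0,1)$ is fixed and
\[
\max\{\beta_1,1/2\}\le\beta_2<1,\qquad\theta:=1-\beta_2 .
\]
We write $\bg_s=\nabla f(x_s)$, $\xi_s=g_s-\bg_s$, $S_t=\sum_{s\le t}\|\bg_s\|^2$ and $\hat v_0=0$. The symbol $\E_s$ denotes expectation given $z_1,\dots,z_{s-1}$.

\section{Convergence of Adam on smooth objectives}

In this section $f$ is $L$-smooth, that is, $\nabla f$ is $L$-Lipschitz. We use the hyper-parameters of \cite{HL}:
\begin{equation}\label{eq:par}
\beta_2=1-c/T,\qquad\eta=C_0\sqrt{1-\beta_2},\qquad\epsilon=\epsilon_0\sqrt{1-\beta_2}\le1 .
\end{equation}
The positive numbers $c$, $C_0$ and $\epsilon_0$ need not be tuned to the problem.

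\begin{theorem}\label{thm:main}
Assume (A1)--(A3) with $p<6$, and \eqref{eq:par}. Put
\[
\Lambda_0=\Lambda+\log^+\frac1{\epsilon_0},\qquad
\Phi=\log\frac1\epsilon+\big(\Lambda_0^4\log(\ee\Lambda_0)\big)^{2/(6-\bar p)} .
\]
Then, with probability at least $1-\delta$,
\[
\RT\le K\left(\frac{\Phi}{\sqrt T}+\frac{\Phi^{12}}{T}\right),
\]
where $K$ depends only on $d,L,\Delta_1,\sigma_0,\sigma_1,p,\beta_1,C_0,c$.
\end{theorem}

For fixed $\epsilon_0$ and $\delta$, the rate is $O(\log T/\sqrt T)$ on the whole range $p<6$. The logarithm comes from $\epsilon$ alone. If $\epsilon$ is held fixed, then $\Phi$ is bounded in $T$ and the rate is $O(1/\sqrt T)$.

Under second moments alone, enlarging $c$ preserves a polylogarithmic guarantee on half of the run.

\begin{theorem}\label{thm:half}
Assume (A1), (A2), (A3$'$) with $p<4$, and \eqref{eq:par} with $c\ge16\Lambda$. Let $I$ consist of the $\lceil T/2\rceil$ indices $s\le T$ with the smallest $\|\hat v_{s-1}\|_1$. With probability at least $1-5\delta$,
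\[
\frac1{|I|}\sum_{s\in I}\|\bg_s\|^2\le\frac{K}{\sqrt{cT}}\Big(c+\log\frac{\ee}{\epsilon\delta}\Big)^{(4+\bar p)/(4-\bar p)},
\]
where $K$ depends only on $d,L,\Delta_1,\sigma_0,\sigma_1,p,\beta_1,C_0$.
\end{theorem}

\paragraph{Lower bounds.} The factor $\log T$ and both thresholds on $p$ are sharp.

\begin{theorem}\label{thm:lower}
Fix $c,C_0,\epsilon_0$ in \eqref{eq:par} and let $T$ be large. For each statement below there are a $1$-smooth $f$ with $\Delta_1\le1$ and an unbiased oracle for which it holds.
\begin{enumerate}
\item[(i)] Let $\beta_1=0$ and $d=2$. The noise satisfies $\|\xi\|\le1$ almost surely, and $\RT\ge k\log T/\sqrt T$ with probability at least $1/2$.
\item[(ii)] Let $p\ge6$ and $d=1$. The noise satisfies $\xi^2\le4+4|f'|^p$ almost surely. The event that $\bg_s^2\ge kT$ for all $s\in[T/3,T]$ has probability at least $k$ if $p>6$, and at least $T^{-K}$ if $p=6$.
\item[(iii)] Statement (ii) holds with the threshold $4$ in place of $6$, if the almost sure bound is replaced by $\E\xi^2\le4+4|f'|^p$.
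\end{enumerate}
In (ii) and (iii), the constants can be chosen uniformly over $c\in[1,T/2]$.
\end{theorem}

Taking $\delta$ polynomially small in $T$, we see that no bound $\mathrm{polylog}(T/\delta)/\sqrt T$ can hold for $p\ge6$ in Theorem \ref{thm:main}, or for $p\ge4$ in Theorem \ref{thm:half}. The next result shows that retuning cannot extend Theorem \ref{thm:half} to the full average while $\epsilon$ stays very small.

\begin{theorem}\label{thm:small}
Let $T$ be large in terms of $\beta_1$. For every $\eta$, every $\beta_2$ and every $\epsilon\le T^{-2/5}$, there are a $1$-smooth $f$ on $\R^2$ with $\Delta_1\le1$ and an unbiased oracle of variance at most $3$ such that
\[
\RT\ge k\,T^{-1/3}/\sqrt{\log T}
\]
with probability at least $T^{-4}$. Here $k$ depends only on $\beta_1$.
\end{theorem}

\section{Convergence of Adam on generalized smooth objectives}

\subsection{Generalized smoothness}
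As in \cite{ZHSJ,LRJ,HL}, we call $f$ $(L_0,L_q)$-smooth, with $L_0,L_q>0$ and $q\in[0,2)$, if
\[
\|\nabla f(x)-\nabla f(y)\|\le(L_0+L_q\|\nabla f(y)\|^q)\|x-y\|\quad\text{whenever }\|x-y\|\le1/L_q .
\]
By \cite[Lemma D.3]{HL}, such a function satisfies, with $D=f(x)-f^*$,
\begin{equation}\label{eq:gradgap}
\|\nabla f(x)\|\le\max\big\{4L_qD,\ (4L_qD)^{1/(2-q)},\ \sqrt{4L_0D}\big\}.
\end{equation}
We now ask only the following of the noise.
\begin{itemize}
\item[(A4)] For some $\alpha\in(1,2]$, the moment $\E\|g(x,z)\|^\alpha$ is bounded on each sublevel set of $f$.
\end{itemize}
By \eqref{eq:gradgap}, condition (A4) with $\alpha=2$ follows from (A3) or (A3$'$) for \emph{any} $p$. It also follows from the generalized ABC condition of \cite{JCC}.

\subsection{Convergence results}

\begin{theorem}\label{thm:general}
Let $f$ be $(L_0,L_q)$-smooth, assume (A1), (A2), (A4), and fix any $\epsilon_1>0$. There are $k,K>0$, independent of $T$ and $\delta$, with the following property. If $0<C_1\le k/d$ and
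\[
1-\beta_2=\theta=\Big(\frac\Lambda T\Big)^{\frac{\alpha}{3\alpha-2}},\qquad\epsilon=\epsilon_1\theta^{\frac12-\frac1\alpha},\qquad\eta=\frac{C_1\epsilon\theta}{\Lambda},
\]
then with probability at least $1-4\delta$,
\[
\RT\le\frac K{C_1}\Big(\frac{\log(\ee/\delta)}T\Big)^{\frac{2\alpha-2}{3\alpha-2}} .
\]
For $\alpha=2$, we have $\epsilon=\epsilon_1$, the rate is $\sqrt{\log(\ee/\delta)/T}$, and $k,K$ do not depend on $d$.
\end{theorem}

The only restriction on $T$ and $\delta$ is the standing one, $\beta_2\ge\max\{\beta_1,1/2\}$. For $\alpha=2$, the theorem replaces the factor $\delta^{-1/2}$ of \cite{JCC} by $\sqrt{\log(\ee/\delta)}$. It also removes the factors $\log T$, the exponential moment and the restriction $p<4$ from \cite[Theorem 4.1]{HL}, at the price of a non-vanishing $\epsilon$. For every $\alpha$, the exponent of $T$ equals that in the lower bounds for first-order methods \cite{ACD,ZKV,LZ}.

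If $\epsilon$ may grow, the same analysis removes $\delta$ and $d$ from the bound and needs no tuning.

\begin{theorem}\label{thm:constant}
Let $f$ be $L$-smooth and assume (A1), (A2), (A3$'$) with any $p>0$. Fix any $\gamma_0>0$, and take $\beta_2=1-T^{-1/3}$, $\epsilon=T^{1/8}$ and $\eta=\gamma_0\epsilon/\sqrt T$. For all sufficiently large $T$, with probability at least $1-\exp(-T^{1/7})$,
\[
\RT\le\frac{K}{\sqrt T}\Big(\frac{\Delta_1}{\gamma_0}+L\gamma_0\sigma_0^2\Big),
\]
where $K$ depends only on $\beta_1$.
\end{theorem}

The best $\gamma_0$ gives $\sqrt{L\Delta_1\sigma_0^2/T}$, the expression in the lower bound of \cite{ACD}.

\section{Related works}

\subsection{Affine variance noise and generalized smoothness}
AdaGrad-Norm under affine variance is analyzed in \cite{FTC,AK}. For Adam, bounds in expectation appear in \cite{DBBU,WFZ,ZZZ}, and high-probability bounds under light tails appear in \cite{LRJ,HL}. The scaling $1-\beta_2\asymp T^{-1/2}$ is used in expectation in \cite{ZZZ}. Ou and Wang \cite{OW} prove a logarithmic lower bound for AdaGrad. It concerns convex function values rather than stationarity.

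\subsection{Weak moment assumptions}
Chezhegov et al.\ \cite{CKS} and Jin et al.\ \cite{JCC} show that unclipped Adam-type methods with $\beta_2=1-1/T$ have polynomial dependence on $1/\delta$, because a single outlier slows them for the rest of the run. Theorems \ref{thm:half} and \ref{thm:general} avoid this obstruction by changing $\beta_2$. The upper bounds of \cite{JLZ,JCC} contain no $\log T$; they concern Adam without corrective terms and with $v_0>0$.

For infinite variance, the closest work is that of Kim and Fan \cite{KF}. They obtain the optimal exponent in expectation, for the $\ell_1$ norm of the gradient of a smooth objective, and they introduce the scale $\epsilon\asymp\theta^{1/2-1/\alpha}$. Their lower bound for a shared $\epsilon$ uses dimension growing with $T$, so it is consistent with Theorem \ref{thm:general}. Other heavy-tailed analyses of Adam include \cite{Pang,OI}. To our knowledge, Theorem \ref{thm:general} is the first optimal-rate bound on $\RT$ for unclipped Adam with logarithmic dependence on $1/\delta$ under moment assumptions alone.

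\subsection{Techniques from earlier work}
We use auxiliary iterates for momentum \cite{GFJ,HL}, decorrelated step-sizes and logarithmic telescoping \cite{WWB,DBBU}, and localization by stopping or induction \cite{AK,LRJ,HL,JCC}. The bias--variance split in Appendix \ref{app:general} parallels the analysis of clipped SGD \cite{ZKV,NNEN}. Oracles that usually return the wrong sign go back to \cite{RKK}, and \cite{JCC} uses one to drive Adam uphill. In Theorem \ref{thm:small}, the first case adapts the outlier of \cite{CKS,JCC}. The second adapts the ridge function with a climbing coordinate from \cite{KF}.

\section{Proof sketch}

\paragraph{The threshold $p=6$.} Suppose that gradients are at most $G$, so that the noise is essentially at most $\Sigma\approx G^{p/2}$. In one coordinate, let $\mu$ be the true gradient and let $\bar\lambda$ be the expected relative growth of the denominator. The update can point uphill on average only if $|\mu|\lesssim\Sigma\bar\lambda$. Its mean normalized size is at most of order $\sqrt{\bar\lambda}$. The expected ascent is therefore at most of order
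\[
\min\{G,\Sigma\bar\lambda\}\sqrt{\bar\lambda}\le\sqrt{G\Sigma}\,\bar\lambda ,
\]
and the terms $\bar\lambda$ telescope. Localization needs $\sqrt{G\Sigma}\ll G^2$, which means $p<6$. The cruder estimate $\Sigma\bar\lambda$ gives $p<4$.

\paragraph{A single logarithm.} The coefficient $\sqrt{G\Sigma}$ is needed only while the accumulated denominator is below a power of $G$. This phase contributes $\log G$ instead of $\log T$. The remaining $\log T$ has a constant coefficient.

\paragraph{Forgetting outliers.} Under second moments alone, the descent inequality controls a weighted sum of squared gradients. The difficulty is that the gradient may be large precisely when the denominator is large. We multiply an inf-convolution of $\|\nabla f\|^2$ by the size of the denominator. When $\theta$ is large compared with $L\eta/\epsilon$, the denominator forgets faster than the gradient can grow, and this product has negative drift. An exponential supermartingale then removes the weights at an \emph{additive} cost of order $\Lambda/\theta$.

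\section{Conclusion}
For the hyper-parameters of \cite{HL}, we have determined the admissible noise growth and the exact dependence on $T$. With a shorter memory, Adam needs neither light tails nor clipping to reach the optimal rate with logarithmic dependence on $1/\delta$, provided that $\epsilon$ is not too small.

\paragraph{Limitations.} We do not claim that the powers of $\log(1/\delta)$ or the lower-order term in Theorem \ref{thm:main} are sharp. Theorem \ref{thm:lower}(i) is proved only for $\beta_1=0$. Theorem \ref{thm:general} needs a problem-dependent $C_1$, and its constants deteriorate as $\epsilon_1\to0$. In Theorem \ref{thm:constant}, Adam is close to clipped SGD, and the required horizon depends on $d$. The general lower bounds \cite{ACD,ZKV,LZ} use dimension growing with $T$, whereas our lower bounds use $d\le2$ but are specific to Adam.

\appendix

\section{Complementary lemmas}

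We use Ville's inequality: a non-negative supermartingale with initial mean $M$ stays below $M/\delta$ with probability at least $1-\delta$. The following Freedman-type consequence is standard.

\begin{lemma}\label{lem:conc}
Let $(Y_s)$ be adapted and let $Z>0$ be a constant. Each statement below holds with probability at least $1-\delta$, simultaneously for all $t$. The sums run over $s\le t$.
\begin{enumerate}
\item[(a)] If $|Y_s|\le Z$, then $\sum Y_s\le\sum\E_sY_s+Z^{-1}\sum\E_sY_s^2+Z\Lambda$.
\item[(b)] If $0\le Y_s\le Z$, then $\sum Y_s\le2\sum\E_sY_s+Z\Lambda$.
\item[(c)] If $0\le Y_s\le Z$, then $\sum\E_sY_s\le2\sum Y_s+4Z\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\ee^x\le1+x+x^2$ for $|x|\le1$ and Ville's inequality. Part (b) follows from (a). For (c), apply (a) to $-Y_s$ with $2Z$ in place of $Z$.
\end{proof}

Below, $\tau$ is always a time for which $\{s<\tau\}$ is determined by $z_1,\dots,z_{s-1}$. We apply martingale inequalities to increments multiplied by $\ind\{s<\tau\}$.

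Put $\theta_s=\theta/(1-\beta_2^s)=(\sum_{j<s}\beta_2^j)^{-1}$, so that $\hat v_s=(1-\theta_s)\hat v_{s-1}+\theta_sg_s^2$. The sequence $\theta_s$ decreases, and
\begin{equation}\label{eq:theta}
\max\Big\{\theta,\frac1s\Big\}\le\theta_s\le\theta+\frac{\beta_2^{s/2}}s,\qquad
\frac{\theta_j}{\theta_s}\le\frac sj\ \ (j\le s),\qquad
1-\theta_s=\frac{\beta_2\theta_s}{\theta_{s-1}}\ge\frac13\ \ (s\ge2).
\end{equation}
The upper bound on $\theta_s$ uses $\theta_s-\theta=\beta_2^s\theta_s$ and the arithmetic--geometric mean inequality. Define
\begin{gather*}
b_s=\sqrt{\hat v_s}+\epsilon,\qquad a_s=\sqrt{(1-\theta_s)\hat v_{s-1}}+\epsilon,\qquad u_s=\frac{g_s}{b_s},\qquad\lambda_s=1-\frac{a_s}{b_s},\qquad\vartheta_s=1-\frac{a_s}{b_{s-1}},\\
n_s=\frac{\beta_1}{1-\beta_1}\frac{m_{s-1}}{a_s},\qquad
\rho_s=(1-\beta_1)\sum_{j\ge0}\frac{\beta_1^j}{1-\beta_1^{s+j}},\qquad
y_s=x_s-\frac{\eta\rho_s\beta_1}{1-\beta_1}\frac{m_{s-1}}{b_{s-1}} .
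\end{gather*}
Then $y_1=x_1$, $1\le\rho_s\le1/(1-\beta_1)$ and $0\le\vartheta_s\le\theta_s$. The quantities $a_s,n_s,\vartheta_s,y_s$ are known before step $s$. Finally, let $\dot y_s=y_{s+1}-y_s$, $\varrho=(1+\sqrt{\beta_1})/2$ and $N_s=\sum_{j\le s}\varrho^{s-j}\|u_j\|^2$.

\begin{lemma}\label{lem:adam}
With $K$ depending only on $\beta_1$,
\begin{gather}
\theta_su_s^2/2\le\lambda_s\le\sqrt{\theta_s}\,|u_s|\le1,\label{eq:lam}\\
|n_s|\le K/\sqrt{\theta_s},\qquad|\lambda_sn_s|\le K|u_s|,\qquad\|n_s\|^2\le KN_{s-1},\label{eq:n}\\
\dot y_s=-\eta\rho_s(u_s-\lambda_sn_s+\vartheta_sn_s),\qquad\|\dot y_s\|^2\le K\eta^2N_s,\qquad\|y_s-x_s\|\le K\eta\|n_s\|.\label{eq:y}
\end{gather}
If $\|\nabla f(x)-\nabla f(y_s)\|\le L\|x-y_s\|$ on a ball centered at $y_s$ that contains $x_s$ and $y_{s+1}$, then
\begin{equation}\label{eq:desc}
f(y_{s+1})-f(y_s)\le\langle\bg_s,\dot y_s\rangle+KL\eta^2N_s .
\end{equation}
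\end{lemma}
\begin{proof}
The difference $b_s-a_s=\sqrt{\hat v_s}-\sqrt{\hat v_s-\theta_sg_s^2}$ lies between $\theta_sg_s^2/(2b_s)$ and $\sqrt{\theta_s}|g_s|$. This gives \eqref{eq:lam}.

Iterating $b_s\ge a_s\ge\sqrt{1-\theta_s}\,b_{s-1}$ and using \eqref{eq:theta} gives $b_s^2\ge\beta_2^{s-j}b_j^2/(1+s-j)$ for $1\le j\le s$. Since $\beta_1\le\beta_2$,
\[
\frac{|m_s|}{b_s}\le\sum_{j\le s}\beta_1^{(s-j)/2}\sqrt{1+s-j}\,|u_j|\le K\sum_{j\le s}\varrho^{s-j}|u_j| .
\]
Together with $a_s\ge b_{s-1}/\sqrt3$, \eqref{eq:lam} and Cauchy--Schwarz, this proves \eqref{eq:n}.

The identity $\rho_s=(1-\beta_1)/(1-\beta_1^s)+\beta_1\rho_{s+1}$ gives $y_{s+1}=x_s-\eta\rho_sm_s/((1-\beta_1)b_s)$. Subtracting $y_s$ gives the formula for $\dot y_s$, and the two bounds in \eqref{eq:y} follow from \eqref{eq:n}. Finally, \eqref{eq:desc} is the descent lemma at $y_s$, combined with $\|\nabla f(y_s)-\bg_s\|\le L\|y_s-x_s\|$ and $N_{s-1}\le2N_s$.
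\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:half}}

Under \eqref{eq:par}, put $h_s=\eta/\sqrt{\theta_s}=C_0\sqrt{1-\beta_2^s}$. This sequence increases and is at most $C_0$.

\subsection{Bounding gradients}

\begin{proposition}\label{pro:stab}
Let $f$ be $L$-smooth and assume (A1), (A2) and \eqref{eq:par}. Let $1\le G\le H\le\sqrt\Theta$. Suppose that whenever $\|\nabla f(x)\|\le G$,
\begin{equation}\label{eq:H}
\E\|g(x,z)\|^2\le\Theta,\qquad\min\big\{G,\ \E[|g_i(x,z)|\lambda]\big\}\le H\sqrt{\E\lambda}
\end{equation}
for every coordinate $i$ and every $[0,1]$-valued function $\lambda$ of $z$. Put
\[
\ell=c+\log\frac{\ee\Theta}\delta+\log^+\frac1{\epsilon_0},\qquad\Xi=\log\frac1\epsilon+H\ell,\qquad W_s=\|a_s\|_\infty+\sqrt{\theta_s}H .
\]
There are $K_1,K$, depending only on $d,L,\Delta_1,\beta_1,C_0$, such that the following holds if $G^2\ge K_1\Xi$. For each $T'\le T$, with probability at least $1-4\delta$,
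\[
\max_{s\le T'}\|\bg_s\|^2\le\min\big\{G^2,\ K(1+\sqrt{h_{T'}}\,\Xi)\big\},\qquad
\sum_{s\le T'}\frac{\|\bg_s\|^2}{W_s}\le\frac{KG^2}\eta .
\]
\end{proposition}

\begin{proof}
Let $\tau=\min\{s:\|\bg_s\|>G\}$ and $h'=h_{T'}$. Throughout, $s\le t\le T'$ and $t<\tau$. Put
\[
A_s=a_s/\sqrt{\theta_s},\qquad B_s=b_s/\sqrt{\theta_s},\qquad r_s=\sqrt{\theta_s}u_s,\qquad\tilde n_s=\sqrt{\theta_s}n_s,\qquad J_s=\ind\{A_s\le\Theta\},
\]
all coordinate-wise.

\paragraph{One step in one coordinate.} Drop the indices, and write $\mu=\bg_{s,i}$, $\bar\lambda=\E_s\lambda$ and $\zeta=\E_s[|g|\lambda]$. Lemma \ref{lem:adam} gives $r=g(1-\lambda)/A$, $\lambda\le|r|\le|g|/A$, $r^2\le2\lambda$ and $|\tilde n|\le K$. In particular,
\[
-\mu\,\E_sr\le(-\mu^2+|\mu|\zeta)/A .
\]
We claim that
\begin{align}
\E_s[\mu(\lambda\tilde n-r)]&\le-\frac{\mu^2}{2(A+H)}+K(HJ\bar\lambda+\bar\lambda+\tilde n^2),\label{eq:drift}\\
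\E_s[\mu^2r^2]&\le2G^2J\bar\lambda+\frac{2\mu^2}{A+H}.\label{eq:var}
\end{align}

Suppose first that $J=0$. Then $\zeta^2\le\Theta\bar\lambda\le A\bar\lambda$ and $\bar\lambda^2\le\E_sr^2\le\Theta/A^2\le1/A$. Young's inequality gives
\[
\frac{|\mu|\zeta}A\le\frac{\mu^2}{4A}+\bar\lambda,\qquad|\mu\tilde n|\bar\lambda\le\frac{\mu^2}{4A}+\tilde n^2 .
\]
Both claims follow, since $A\ge H$.

Suppose now that $J=1$. Then \eqref{eq:var} follows from $r^2\le2\lambda$, and $|\mu\tilde n|\bar\lambda\le KH\bar\lambda$. If $|\mu|\ge2\zeta$, then $-\mu\E_sr\le-\mu^2/(2A)$. Otherwise \eqref{eq:H} gives $|\mu|\le2H\sqrt{\bar\lambda}$, and so
\[
-\mu\E_sr\le|\mu|\sqrt{2\bar\lambda}\le3H\bar\lambda,\qquad\frac{\mu^2}{A+H}\le4H\bar\lambda .
\]
This proves \eqref{eq:drift}.

\paragraph{Probabilistic estimations.} Let
\[
Y_s=\rho_sh_s\langle\bg_s,\lambda_s\tilde n_s-r_s\rangle,\qquad D_t=\sum_{s\le t}\sum_i\frac{h_s\bg_{s,i}^2}{A_{s,i}+H}.
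\]
By \eqref{eq:y}, $\langle\bg_s,\dot y_s\rangle\le Y_s+KGh_s\theta_s$. Since $\theta_s\le\theta+1/s\le(1+c)/s$,
\begin{equation}\label{eq:htheta}
\sum_{s\le T'}h_s\theta_s=h'\sqrt{\theta_{T'}}\sum_{s\le T'}\sqrt{\theta_s}\le K(1+c)h' .
\end{equation}
The sequence $h_s\theta_s$ decreases. Hence \eqref{eq:lam} and \eqref{eq:n} give
\[
\sum_{s\le t}(\eta^2N_s+h_s\|\tilde n_s\|^2)\le K\sum_{s\le t}h_s\|\lambda_s\|_1 .
\]
Apply Lemma \ref{lem:conc}(a) to $Y_s$ with $Z=K'Gh'$. By \eqref{eq:var} and $|\lambda\tilde n|\le K|r|$, for large $K'$ the variance term is at most $D_t/4+KG\sum h_s\E_s\|J_s\lambda_s\|_1$. Apply also Lemma \ref{lem:conc}(c) to $h_s\|\lambda_s\|_1$ and to $h_s\|J_s\lambda_s\|_1$. Summing \eqref{eq:desc} and using \eqref{eq:drift}, we obtain with probability at least $1-3\delta$ that
\begin{equation}\label{eq:presum}
f(y_{t+1})-f^*+\frac{D_t}4\le\Delta_1+K\sum_{s\le t}h_s\big(\|\lambda_s\|_1+H\|J_s\lambda_s\|_1\big)+KHh'(\Lambda+c).
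\end{equation}
By Markov's inequality, we may also assume that $\sum_{s\le T',\,s<\tau}\|g_s\|^2\le T'\Theta/\delta$, losing a further $\delta$ in probability.

\paragraph{Deterministic estimations.} Fix a coordinate. By \eqref{eq:theta},
\[
\lambda_s\le\log(b_s/a_s)\le\log(b_s/b_{s-1})+2\theta_s .
\]
Since $h_s$ increases and $b_s\ge b_0=\epsilon$, summation by parts and \eqref{eq:htheta} give $\sum_{s\le t}h_s\lambda_s\le h_t\log(b_t/\epsilon)+K(1+c)h'$. Moreover,
\[
\hat v_t\le\theta_tT'\Theta/\delta\le(h'/h_t)^2(1+c)\Theta/\delta ,
\]
and $h_t\log(h'/h_t)\le h'$. Therefore
\begin{equation}\label{eq:all}
\sum_{s\le t}h_s\lambda_s\le Kh'\big(\ell+\log(1/\epsilon)\big).
\end{equation}

Next let $\psi(x)=\log\min\{x,2\Theta\}$. Considering separately $B_s\le2\Theta$ and $B_s>2\Theta$ shows that $J_s\lambda_s\le2(\psi(B_s)-\psi(A_s))$. For $s\ge2$, we have $A_s\ge\sqrt{\beta_2}B_{s-1}$, so $\psi(A_s)\ge\psi(B_{s-1})-\theta$. Also $A_s\ge\epsilon_0h_s/C_0$. Telescoping over the interval of indices with $2^{-j-1}h'<h_s\le2^{-j}h'$ bounds the sum of $J_s\lambda_s$ over that interval by $K(\ell+j+\log(C_0/h'))$. Summing over $j\ge0$ gives
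\begin{equation}\label{eq:early}
\sum_{s\le t}h_sJ_s\lambda_s\le Kh'\big(\ell+\log(C_0/h')\big)\le K\sqrt{h'}\,\ell .
\end{equation}

\paragraph{Closing the argument.} By \eqref{eq:presum}, \eqref{eq:all} and \eqref{eq:early},
\[
f(y_{t+1})-f^*+D_t/4\le\Delta_1+K\sqrt{h'}\,\Xi .
\]
Smoothness gives $\|\nabla f\|^2\le2L(f-f^*)$, and Lemma \ref{lem:adam} gives $\|y_s-x_s\|\le K$. Hence $\|\bg_{t+1}\|^2\le K(1+\sqrt{h'}\,\Xi)$, and the same bound holds for $\bg_1$. For large $K_1$ this bound is at most $G^2$, so $\tau>T'$. Finally, $D_{T'}\ge\eta\sum_{s\le T'}\|\bg_s\|^2/W_s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Choice of parameters.} For $G\ge1$, put $\sigma_G^2=\sigma_0^2+\sigma_1^2G^p$ and $\Sigma=K_0G^{\bar p/2}\sqrt{\log(\ee G)}$, with a large constant $K_0\ge2$. Suppose that $\|\nabla f(x)\|\le G$. On the event $\|g\|>\Sigma$, we have $\|\xi\|\ge\|g\|/2>\Sigma/2$. So (A3) and $x\le\ee^{x/2}$ give
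\[
\E\big[\|g\|^2\ind\{\|g\|>\Sigma\}\big]\le4\ee\,\sigma_G^2\exp\big(-\Sigma^2/(8\sigma_G^2)\big)\le1 .
\]
Hence $\E\|g\|^2\le\Sigma^2+1$ and $\E[|g_i|\lambda]\le\Sigma\E\lambda+\sqrt{\E\lambda}$. Since $\min\{G,\Sigma\E\lambda\}\le\sqrt{G\Sigma\E\lambda}$, condition \eqref{eq:H} holds with $H=2\sqrt{G\Sigma}$ and $\Theta=4\Sigma^2$. With these choices,
\[
\Xi\le\log(1/\epsilon)+KG^{(2+\bar p)/4}\log^{1/4}(\ee G)\,\big(\Lambda_0+\log(\ee G)\big).
\]
Because $\bar p<6$, the condition $G^2\ge K_1\Xi$ holds for $G^2=K_2\Phi$ with $K_2$ large. For this $G$ we have $\Lambda\le G$, $H\le KG^2$ and $\sigma_G^2\le KG^6$. Proposition \ref{pro:stab} with $T'=T$ gives
\begin{equation}\label{eq:weighted}
\max_{s\le T}\|\bg_s\|\le G,\qquad\sum_{s\le T}\|\bg_s\|^2/W_s\le KG^2\sqrt T .
\end{equation}

\paragraph{Removing the weights.} Let $\varsigma_s^2=\sigma_0^2+\sigma_1^2\|\bg_s\|^p$. While $\|\bg_s\|\le G$, Jensen's inequality gives $\E_s\exp(\|\xi_s\|^2/\sigma_G^2)\le\exp(\varsigma_s^2/\sigma_G^2)$. By Ville's inequality, outside a further event of probability $\delta$,
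\[
\sum_{j\le s}\|\xi_j\|^2\le\sum_{j\le s}\varsigma_j^2+\sigma_G^2\Lambda\qquad\text{for all }s\le T .
\]
Since $a_s\le b_s$ and $\hat v_s\le\theta_s\sum_{j\le s}g_j^2$, it follows that
\begin{equation}\label{eq:W}
W_s^2\le K\Big(1+\frac1s\sum_{j\le s}\|\bg_j\|^{\bar p}+\frac{G^7}s\Big).
\end{equation}
In particular $W_s^2\le KG^7$, and \eqref{eq:weighted} gives $S_T\le KG^{11/2}\sqrt T$. If $T<G^{36}$, then $S_T\le KG^{24}\le K\Phi^{12}$, as required.

Suppose that $T\ge G^{36}$, and let $T'=\lceil G^{10}\sqrt T\rceil\le T$. Since $\sum_{j\le T}\|\bg_j\|^{\bar p}\le G^4S_T\le KT'$, inequality \eqref{eq:W} gives $W_s\le K$ for $s\ge T'$. Also $h_{T'}\le C_0\sqrt{\theta T'}\le KG^5T^{-1/4}$, so $\sqrt{h_{T'}}\,\Xi\le K$. A second application of Proposition \ref{pro:stab} gives $\|\bg_s\|\le K$ for $s\le T'$. By \eqref{eq:W}, we now have $W_s\le K$ for all $s\ge G^7$. The indices $s<G^7$ contribute at most $KG^7\le K\sqrt T$ to $S_T$. Thus \eqref{eq:weighted} gives $S_T\le KG^2\sqrt T\le K\Phi\sqrt T$.

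The total failure probability is at most $9\delta$. Replacing $\delta$ by $\delta/9$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:half}}

By Cauchy--Schwarz, \eqref{eq:H} holds with $H^2=\Theta=KG^{\bar p}$. Since $\bar p<4$ and $\epsilon_0\ge\epsilon$, the condition $G^2\ge K_1\Xi$ holds for
\[
G=K\big(c+\log(\ee/(\epsilon\delta))\big)^{2/(4-\bar p)} .
\]
Apply Proposition \ref{pro:stab} with $T'=T$.

Let $w_s=1+\|v_{s-1}\|_1/(16\Theta)$. While $\|\bg_s\|\le G$,
\[
\E_sw_{s+1}/w_s\le\exp\big(-\theta(1-1/w_s)+\theta/16\big).
\]
We have $w_1=1\le w_{T+1}$. So by Ville's inequality, outside a further event of probability $\delta$,
\[
\sum_{s\le T}(1-1/w_s)\le T/16+\Lambda/\theta\le T/8 .
\]
Hence at most $T/4$ indices have $w_s>2$. At most $T/c+1\le T/8$ indices have $s-1<1/\theta$, because $T\ge2c\ge32$. For every remaining index, $\|\hat v_{s-1}\|_1\le2\|v_{s-1}\|_1\le32\Theta$. There are at least $\lceil T/2\rceil$ such indices, so $W_s\le KH$ on $I$. Therefore the average over $I$ is at most $KG^2H/(\eta T)\le KG^{2+\bar p/2}/\sqrt{cT}$. \qed

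\section{Proofs of Theorems \ref{thm:general} and \ref{thm:constant}}\label{app:general}

\subsection{A general bound}

\begin{proposition}\label{pro:gen}
Assume (A1) and (A2). Let $L,\Delta>0$ with $\Delta\ge\Delta_1$, and put
\[
G=2\sqrt{L\Delta},\qquad\gamma=\eta/\epsilon,\qquad\mathcal H(g)=\min\{\|g\|^2,\ \epsilon\sqrt{d/\theta}\,\|g\|\}.
\]
Let $\sigma,\kappa\ge0$, and suppose that whenever $f(y)\le f^*+2\Delta$ and $\|x-y\|\le G/L$,
\begin{equation}\label{eq:local}
\|\nabla f(x)-\nabla f(y)\|\le L\|x-y\|,\qquad\E\mathcal H(g(x,z))\le\sigma^2+\kappa\|\nabla f(x)\|^2 .
\end{equation}
Let $\nu^2=\sigma^2+4\kappa G^2$, let $\chi\ge\max\{1,\nu/\epsilon\}$, and let $E$ be the largest of
\begin{gather*}
E_1=L\gamma\Big(\frac\Lambda\theta+\kappa\Big),\qquad
E_2=\frac{d\gamma\epsilon^2}\Delta\Big(\Lambda+\log\frac2\theta\Big),\\
E_3=\frac{\gamma T}\Delta\Big(L\gamma\sigma^2+\frac{\theta\nu^4}{\epsilon^2}+\theta^2\nu^2+\frac{dL^2\gamma^2\nu^2}\theta\Big).
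\end{gather*}
There are $k,K$, depending only on $\beta_1$ and $\chi$, such that $E\le k$ implies $\RT\le K\Delta/(\gamma T)$ with probability at least $1-4\delta$.
\end{proposition}

\begin{proof}
Dividing $f$ and $g$ by $\epsilon$, and replacing $\epsilon$ by $1$, changes neither the iterates nor $E$. So we may assume that $\epsilon=1$, $\gamma=\eta$ and $\nu\le\chi$. Constants in this proof depend only on $\beta_1$ and $\chi$.

\paragraph{Preliminary.} If $f(y)\le f^*+2\Delta$, a step of length $G/L$ against the gradient gives $0\le4\Delta-(G/L)\|\nabla f(y)\|$. Thus $\|\nabla f(y)\|\le G$.

Let $\tau=\min\{s:f(y_s)>f^*+2\Delta\}$. Throughout, $s\le t\le T$ and $t<\tau$. We have $N_s\le Kd/\theta$ and
\begin{equation}\label{eq:stepsmall}
Ld\eta^2\Lambda^2/\theta\le E_1E_2\Delta\le E^2\Delta .
\end{equation}
For small $E$, \eqref{eq:y} therefore places $x_s$ and $y_{s+1}$ within $G/L$ of $y_s$. So \eqref{eq:desc} applies, $\|\bg_s\|\le2G$, and
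\[
\E_s\|u_s\|^2\le\E_s\mathcal H(g_s)\le\sigma^2+\kappa\|\bg_s\|^2\le\nu^2 .
\]

Since $u_s=(1-\lambda_s)g_s/a_s$, we can write $\E_s\dot y_s=-\eta\rho_s(\bg_s/a_s+e_s)$, where
\[
e_s=-\E_s[\lambda_sg_s]/a_s+(\vartheta_s-\E_s\lambda_s)n_s .
\]
By \eqref{eq:lam}, $\|\lambda_sg_s\|\le\min\{\|g_s\|,\sqrt{\theta_s}\|g_s\|^2\}\le\sqrt{\theta_s}\mathcal H(g_s)$ and $\E_s\|\lambda_s\|_\infty\le\sqrt{\theta_s}\nu$. Hence
\begin{equation}\label{eq:e}
\|e_s\|^2\le K\omega_s(\nu^2+N_{s-1}),\qquad\omega_s:=\theta_s(\nu^2+\theta_s).
\end{equation}

\paragraph{Weighted descent.} Lemma \ref{lem:conc}(b), applied to $\|u_s\|^2\le d/\theta$, gives
\begin{equation}\label{eq:N}
L\eta^2\sum_{s\le t}N_s\le KL\eta^2(\sigma^2T+\kappa S_t+d\Lambda/\theta)\le KE(\Delta+\eta S_t).
\end{equation}
The sequence $\omega_s$ decreases, and $\omega_s\|u_s\|^2\le Kd$. By \eqref{eq:theta}, $\sum_{s\le T}\omega_s\le T\theta(\nu^2+\theta)+K\log(2/\theta)$. A second use of Lemma \ref{lem:conc}(b), together with \eqref{eq:e}, gives
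\begin{equation}\label{eq:esum}
\eta\sum_{s\le t}\|e_s\|^2\le K\eta\Big(\nu^2\sum_{s\le T}\omega_s+d\Lambda\Big)\le KE\Delta .
\end{equation}

The term $Y_s=-\eta\rho_s\langle\bg_s,u_s-\lambda_sn_s\rangle$ differs from $\langle\bg_s,\dot y_s\rangle$ by a quantity known before step $s$. By \eqref{eq:n} and \eqref{eq:stepsmall},
\[
|Y_s|\le KE\Delta/\Lambda,\qquad\E_sY_s^2\le K\eta^2\nu^2\|\bg_s\|^2 .
\]
Lemma \ref{lem:conc}(a) with $Z=\Delta/(8\Lambda)$ gives $\sum_{s\le t}(Y_s-\E_sY_s)\le KE\eta S_t+\Delta/8$.

Let $D_t=\sum_{s\le t}\langle\bg_s,\bg_s/a_s\rangle$. We sum \eqref{eq:desc}, use $\|\bg_s\|\|e_s\|\le\sqrt E\|\bg_s\|^2+\|e_s\|^2/\sqrt E$, and insert \eqref{eq:N} and \eqref{eq:esum}. With probability at least $1-3\delta$, this gives
\begin{equation}\label{eq:step1}
f(y_{t+1})-f^*+\eta D_t\le\tfrac98\Delta+K\sqrt E\,(\Delta+\eta S_t).
\end{equation}

\paragraph{A proxy for the squared gradient.} Define
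\[
\phi(y)=\min_{x}\{\|\nabla f(x)\|^2+L^2\|y-x\|^2\}.
\]
If $f(y)\le f^*+2\Delta$, a minimizer $x$ satisfies $L\|y-x\|\le\sqrt{\phi(y)}\le G$. So \eqref{eq:local} gives
\[
\tfrac12\|\nabla f(y)\|^2\le\phi(y)\le\|\nabla f(y)\|^2 .
\]
Using the minimizer for $y_s$ as a competitor for $y_{s+1}$ gives $\phi(y_{s+1})\le2\phi(y_s)+2L^2\|\dot y_s\|^2$. It also gives
\[
\E_s\phi(y_{s+1})\le\phi(y_s)+2L\sqrt{\phi(y_s)}\,\|\E_s\dot y_s\|+L^2\E_s\|\dot y_s\|^2 .
\]

Let $s\ge s_0:=\lceil1/\theta\rceil+1$, so that $\theta_s\le\theta_{s-1}\le2\theta$. By \eqref{eq:y} and \eqref{eq:e},
\[
\|\E_s\dot y_s\|^2\le K\eta^2\big(\phi(y_s)+L^2\eta^2N_{s-1}+\theta(\nu^2+N_{s-1})\big).
\]
Since $L\eta\le E\theta$, Young's inequality gives, for small $E$ and a constant $K_0\ge1$,
\[
\E_s\phi(y_{s+1})\le(1+\theta/8)\phi(y_s)+K_0L^2\eta^2(\nu^2+N_{s-1}).
\]
Put $K_1=K_0/(1-\varrho)$ and
\[
Q_s=\phi(y_s)+K_1L^2\eta^2N_{s-1}+Q_*,\qquad Q_*=8(K_0+K_1)dL^2\eta^2\nu^2/\theta .
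\]
As $\E_sN_s\le\varrho N_{s-1}+\nu^2$, we obtain
\begin{equation}\label{eq:Q}
\E_sQ_{s+1}\le(1+\theta/8)Q_s,\qquad Q_{s+1}\le K(Q_s+dL^2\eta^2/\theta).
\end{equation}
Also $\|\bg_s\|^2\le KQ_s$. By \eqref{eq:stepsmall}, $Q_s\le\bar Q:=KG^2$.

\paragraph{Removing the weights.} Let $w_s=(1+\|v_{s-1}\|_1)^{1/2}$, so that $w_{s+1}^2=(1-\theta)w_s^2+\theta+\theta\|g_s\|^2$. For $A\ge1$ and $x\ge0$, we have $\sqrt{A^2+x^2}\le A+\min\{x,x^2\}$. Therefore
\begin{equation}\label{eq:w}
w_{s+1}\le(1-\theta/2)w_s+\theta/2+\theta\mathcal H(g_s).
\end{equation}
We multiply \eqref{eq:w} by $Q_{s+1}$. For the last term we use the second bound in \eqref{eq:Q}, and for the other terms the first. Since $\nu^2dL^2\eta^2/\theta\le Q_*\le Q_s$, this gives, for a constant $K_2$,
\[
\E_s[Q_{s+1}w_{s+1}]\le(1-3\theta/8)Q_sw_s+K_2\theta Q_s .
\]
Call $s$ \emph{good} if $w_s\le8K_2$, and \emph{bad} otherwise. Put $X_s=Q_sw_s/\bar Q$. Since $Q_s/\bar Q\le\min\{1,X_s\}$,
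\[
\frac{\E_s(1+X_{s+1})}{1+X_s}\le
\begin{cases}
1+K_2\theta Q_s/\bar Q,&s\text{ good},\\[2pt]
1-\dfrac\theta4\dfrac{X_s}{1+X_s}\le1-\dfrac{\theta Q_s}{8\bar Q},&s\text{ bad}.
\end{cases}
\]
Consequently
\[
\ind\{s_0<\tau\}\,(1+X_{t+1})\exp\Big(\frac\theta{\bar Q}\sum_{s=s_0}^tQ_s\big(\tfrac18\ind_{\rm bad}-K_2\ind_{\rm good}\big)\Big),\qquad t\ge s_0-1,
\]
stopped at $t=\tau-1$, is a non-negative supermartingale. By \eqref{eq:w}, $w_{s_0}\le1+\theta\sum_{s<s_0}\mathcal H(g_s)$. So its initial mean is at most $2+\theta s_0\nu^2\le K$. By Ville's inequality, with probability at least $1-\delta$,
\[
\sum_{s_0\le s\le t,\ \rm bad}Q_s\le8K_2\sum_{s_0\le s\le t,\ \rm good}Q_s+KG^2\Lambda/\theta\qquad\text{for all }t<\tau .
\]

At a good index $s\ge s_0$, we have $\hat v_{s-1}\le2v_{s-1}\le K$, so $a_s\le K$. Thus
\[
Q_s\le K\big(\langle\bg_s,\bg_s/a_s\rangle+L^2\eta^2N_{s-1}\big)+Q_* .
\]
The indices $s<s_0$ contribute at most $KG^2/\theta$ to $S_t$. Using \eqref{eq:N}, $\eta TQ_*\le KE\Delta$ and $\eta G^2\Lambda/\theta\le4E\Delta$, we conclude that
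\begin{equation}\label{eq:step2}
\eta S_t\le K\eta D_t+KE(\Delta+\eta S_t).
\end{equation}

\paragraph{Closing the argument.} For small $E$, \eqref{eq:step2} gives $\eta S_t\le K(\eta D_t+\Delta)$. Then \eqref{eq:step1} gives
\[
f(y_{t+1})-f^*+\eta D_t/2\le3\Delta/2 .
\]
Since $\tau>1$, induction on $t$ shows that $\tau>T$. Hence $\eta D_T\le3\Delta$ and $S_T\le K\Delta/\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Take $\Delta=\Delta_1+1$. Let $\bar G$ be the bound \eqref{eq:gradgap} at $D=2\Delta$, and set $L=\max\{L_0+L_q\bar G^q,\,4\Delta L_q^2\}$. Then $G/L\le1/L_q$, so the first condition in \eqref{eq:local} holds. The points $x$ in \eqref{eq:local} satisfy $f(x)\le f^*+8\Delta$. By (A4), $\E\|g(x,z)\|^\alpha\le M$ at these points, for some $M$. Hence
\[
\E\mathcal H(g)\le M(\epsilon\sqrt{d/\theta})^{2-\alpha}=Md^{1-\alpha/2}\epsilon_1^{-\alpha}\epsilon^2 .
\]
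We take this quantity as $\sigma^2=\nu^2$, with $\kappa=0$. Then $\chi$ is a constant, which is independent of $d$ when $\alpha=2$.

Now $\gamma=C_1\theta/\Lambda$, and we may assume that $C_1\le1$. We have
\[
E_1=LC_1,\qquad E_2\le KdC_1\theta^{2-2/\alpha}\big(1+\log(2/\theta)\big)\le KdC_1 .
\]
Also $E_3\le Kd\,\gamma T\theta\epsilon^2=Kd\,C_1\epsilon_1^2$, because $\theta^{3-2/\alpha}=\Lambda/T$. So Proposition \ref{pro:gen} applies when $C_1\le k/d$. It gives $\RT\le K\Delta\Lambda/(C_1\theta T)$, which is the stated bound. \qed

\subsection{Proof of Theorem \ref{thm:constant}}
Let $k$ be the constant of Proposition \ref{pro:gen} for $\chi=1$, and take $\Delta=\Delta_1+4L\gamma_0^2\sigma_0^2/k$. Since $p>0$, there is a $\kappa$ independent of $T$ such that
\[
x^2+\sigma_0^2+\sigma_1^2x^p\le2\sigma_0^2+\kappa x^2\qquad\text{for }0\le x\le2G .
\]
Thus \eqref{eq:local} holds with $\sigma^2=2\sigma_0^2$, and $\nu\le\epsilon$ for large $T$. Choose $\delta$ so that $\Lambda=2T^{1/7}$. Then
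\[
E_1=O(T^{-1/42}),\qquad E_2=O(T^{-3/28}),\qquad E_3\le k/2+O(T^{-1/12}).
\]
So Proposition \ref{pro:gen} applies for large $T$, and $4\delta\le\exp(-T^{1/7})$. \qed

\section{Proofs of the lower bounds}

Symbols introduced in this appendix are local to each proof.

\subsection{Proof of Theorem \ref{thm:lower}(i)}

Write $x=(U,Z)$ and start at the origin. The coordinate $Z$ first acts as a clock, while small noise in $U$ raises $f$ by order $\log T$. Adam then spends half of the run descending a gentle slope. Since $\beta_1=0$, the update is $-h_sg_s/B_s$, where
\[
B_s=\Big(\sum_{j\le s}\beta_2^{s-j}g_j^2\Big)^{1/2}+\epsilon/\sqrt{\theta_s}.
\]
Each coordinate therefore moves by at most $C_0$ per step. Also $\epsilon/\sqrt{\theta_s}\le\epsilon_0$, and $h_s\ge k$ for $s\ge T/4$.

\paragraph{The objective.} For small constants $k_0,k_1,k_2,k_3$, put
\begin{gather*}
\mu_0=k_0\epsilon,\qquad\varsigma=\frac{\eta k_0}{1+k_0}\asymp T^{-1/2},\qquad m=\lceil T^{1/4}\rceil,\qquad\rho=m\varsigma,\qquad n=\lfloor k_1\rho^{-2}\log T\rfloor,\\
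F=k_2\rho^2n\asymp\log T,\qquad\mu^2=k_3F/\sqrt T,\\
P_0=\lceil T/4\rceil\varsigma,\qquad P_1=P_0+2n\rho,\qquad P_2=P_1+1+C_0,\qquad P_3=P_1+F/\mu-1 .
\end{gather*}
Note that $2nm=o(T)$. Fix a smooth non-decreasing function $\mathsf s$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $V_0(t)$ and $V_1(t)$ be the sums of $\mathsf s(t-j)$ over the even and the odd $j\in[0,2n)$, respectively. Define
\[
\varphi(u,t)=V_1(t)+\big(V_0(t)-V_1(t)\big)\cos^2(\pi u/2).
\]
Since $0\le V_0-V_1\le1$, the Hessian of $\varphi$ is bounded by an absolute constant. Moreover, $\varphi\ge0$, $\varphi=0$ for $t\le0$, and $\varphi=n$ for $t\ge2n$.

Let $\psi(0)=0$, and let $\psi'$ equal $-\mu_0$ on $(-\infty,P_1]$, $-\mu$ on $[P_1+1,P_3]$ and $0$ on $[P_3+1,\infty)$, with linear interpolation in between. Set
\[
f(U,Z)=k_2\rho^2\varphi\big(U/\rho,\,(Z-P_0)/\rho\big)+\psi(Z).
\]
For small $k_2$, the function $f$ is $1$-smooth. Beyond $P_1$, the first term equals $F$ and $\psi$ decreases by at most $F$. Hence $\Delta_1\le\mu_0P_1\le k_0^2\epsilon_0C_0c\le1$ for small $k_0$.

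\paragraph{The oracle.} At points with $Z=P_0+j\rho$ and $0\le j<2n$, the oracle adds symmetric noise $\pm\zeta_j$ to the $U$-coordinate, with $\zeta_j$ chosen below. For $Z\in[P_2,P_3]$, it returns $\pm1/2$ in the $Z$-coordinate, with mean $-\mu$. Elsewhere it is exact.

\paragraph{The ascent.} We choose $\zeta_j$ inductively so that the $j$-th perturbation moves $U$ by exactly $\pm\rho$. At integer $u$, we have $\partial_u\varphi=0$. For $t\in[j,j+1]$, we have $\partial_t\varphi(u,t)=0$ if $u\equiv j+1\pmod2$. By induction, the true gradient along the trajectory equals $(0,-\mu_0)$ until $Z$ reaches $P_1$. Hence $Z$ advances by exactly $\varsigma$ per step and meets every point $P_0+j\rho$.

The required $\zeta_j$ solves $h_s\zeta_j/B_s=\rho$. It exists because $\rho<h_s$, and it does not depend on the earlier signs. The equation gives $\zeta_j^2\le K\rho^2(1+\sum_{i<j}\zeta_i^2)$. So for small $k_1$,
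\[
\zeta_j^2\le K\rho^2\exp(2Kn\rho^2)\le K\rho^2T^{1/4}\le1 .
\]

\paragraph{The descent.} On $[P_1,P_1+1]$ the oracle is exact and $|\psi'|$ increases. Thus $\hat v_s\le g_s^2$ in the $Z$-coordinate, and each step is at least $\varsigma$. So $Z$ reaches $P_1+1$ before time $T/2$. It never returns below this level, because exact steps move right and noisy steps start at or above $P_2$.

At the $j$-th noisy step in $Z$, the value $B_s$ is known in advance and is at least $k\sqrt j$. That step has conditional mean in $[0,K\mu/\sqrt j]$ and conditional variance at most $K/j$. By Kolmogorov's inequality, with probability at least $1/2$ the sums of the centered noisy steps stay below $K\sqrt{\log T}$ in absolute value. Every excursion above $P_2$ starts at most at $P_2+C_0$. So on this event, up to and including the first passage beyond $P_3$,
\[
Z_s\le P_2+C_0+K\sqrt{\log T}+K\mu\sqrt T .
\]
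Since $P_3-P_2=\mu\sqrt T/k_3-2-C_0$, for small $k_3$ no such passage occurs by time $T$. Therefore $\RT\ge\mu^2/2\ge k\log T/\sqrt T$. \qed

\subsection{Proof of Theorem \ref{thm:lower}(ii) and (iii)}

Let $\iota=\epsilon/T$, $s_0=\lceil T/4\rceil$ and $P=s_0\eta\iota/(\iota+\epsilon)\le\eta$. Start at $x_1=0$, and let
\[
f'(x)=-\iota+\max\{x-P,0\}.
\]
Then $f$ is $1$-smooth, and $\Delta_1=\iota P+\iota^2/2\le1$. For $x<P$ the oracle is exact, so $x_{s_0+1}=P$.

For $x\ge P$, put $\mu=f'(x)$, $\omega=\mu+1$ and $\Sigma=(4+4|\mu|^p)^{1/2}\ge\omega$. The noise equals $-\omega$ with probability $1-\pi$, and $\omega(1-\pi)/\pi$ with probability $\pi$. It has mean zero. For (ii), take $\pi=\omega/(\omega+\Sigma)$, which gives $|\xi|\le\Sigma$. For (iii), take $\pi=\omega^2/(\omega^2+\Sigma^2)$, which gives $\E\xi^2=\Sigma^2$. In both cases $\pi\le1/2$.

Consider the event that the first alternative always occurs, so that $g_s=-1$ for all $s>s_0$. At $s=s_0+j$ we have $\hat m_s\le-(1-\beta_1)$. Also $\theta_s\le\theta(1+4/c)$, so
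\[
b_s\le\sqrt{\iota^2+\theta_sj}+\epsilon\le K\sqrt{\theta j}.
\]
The iterate therefore moves right by at least $k/\sqrt j$. Hence $f'(x_{s_0+j})\ge k\sqrt j$ for $j\ge K$, which gives $\bg_s^2\ge kT$ for $s\ge T/3$.

Along this deterministic path, $\pi\le Kj^{(2-p)/4}$ in (ii) and $\pi\le Kj^{(2-p)/2}$ in (iii). The event has probability at least $\exp(-2\sum\pi)$, where the sum is along the path. This sum is bounded above the stated thresholds, and is at most $K\log T$ at them. The constants depend on $c$ only through an upper bound on $1+4/c$. \qed

\subsection{Proof of Theorem \ref{thm:small}}

Let $\Psi$ satisfy $\Psi'(x)=\min\{1,\max\{x,0\}\}$.

\paragraph{Case 1: $\theta\le T^{-2/3}$.} We use one coordinate, with $f=\Psi$ and $x_1=1$. The oracle is exact except at $x=1$. There it returns $-T^2$ with probability $T^{-4}$, and $(1-T^{-2})^{-1}$ otherwise. It is unbiased and has variance at most $3$.

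If $g_1=-T^2$, the first step moves right by at least $\eta/2$. For $s\le\min\{T,1/\theta\}$, we have $\hat m_s\le1$ and $\hat v_s\ge\theta_s\beta_2^{s-1}T^4\ge T^3/4$. So these steps move left by at most $2\eta/\sqrt T<\eta/2$ in total. Hence $f'(x_s)=1$ at all these times, and $\RT\ge T^{-1/3}/2$.

\paragraph{Case 2: $\theta>T^{-2/3}$.} For a small constant $k_1$, put
\[
m=\lceil3\theta^{-1}\log T\rceil,\qquad\pi=k_1/m,\qquad\mu_1=\sqrt\pi/2,\qquad\mu^2=\mu_1/12 .
\]
For large $T$, we have $\mu_1\ge kT^{-1/3}/\sqrt{\log T}\ge\epsilon$. Start at the origin, and let
\[
f(U,Z)=\Psi(1+\mu_1U-\mu Z).
\]
This function is $1$-smooth, and $\Delta_1=1/2$. Let $J_s$ be Bernoulli with mean $\pi$, and let $\zeta_s\in\{\pm1\}$ have mean $\mu$, all independent. The oracle returns
\[
\Psi'(1+\mu_1U-\mu Z)\cdot(-\mu_1+J_s/\sqrt\pi,\ -\zeta_s).
\]
It is unbiased and has variance at most $2$. We analyze Adam on the inputs $(-\mu_1+J_s/\sqrt\pi,-\zeta_s)$, which are the true outputs as long as $\mu_1U\ge\mu Z$. We use Doob's inequality for reverse martingales: for i.i.d.\ $X_j\ge0$,
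\[
\mathbb P\Big(\sup_t\frac1t\sum_{j\le t}X_j>a\Big)\le\frac{\E X_1}a .
\]

Consider the $U$-coordinate, and call $j$ a spike if $J_j=1$. If none of the last $m$ draws up to time $s$ is a spike, then $\hat v_s\le\mu_1^2+\beta_2^m/\pi\le2\mu_1^2$, so $b_s\le3\mu_1$. The constant part $-\mu_1$ of the inputs then moves $U$ right by at least $\eta/3$. It never moves $U$ left.

After a spike at $j$, we have $b_s\ge\sqrt{\theta\beta_2^{s-j}}/(2\sqrt\pi)$ for all $s\ge j$. The total leftward displacement due to that spike, through the momentum, is thus at most $2\eta\theta^{-1/2}\sum_{i\ge0}\beta_1^{i/2}\le K\eta m$. Therefore
\[
U_{t+1}\ge\eta\Big(\frac t3-Km\sum_{j\le t}J_j\Big).
\]
For small $k_1$, Doob's inequality gives $U_{t+1}\ge\eta t/6$ for all $t$, with probability at least $1/2$.

In the $Z$-coordinate, $b_s=1+\epsilon$, and
\[
Z_{t+1}=\frac\eta{1+\epsilon}\sum_{j\le t}W_{t,j}\zeta_j,\qquad W_{t,j}=\sum_{i=0}^{t-j}\frac{(1-\beta_1)\beta_1^i}{1-\beta_1^{j+i}} .
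\]
The weights $W_{t,j}$ are non-negative, non-increasing in $j$, and sum to $t$. Apply Doob's inequality to $1+\zeta_j$. With probability at least $\mu/(1+2\mu)$, we get $\sum_{j\le t}\zeta_j\le2\mu t$ for all $t$. Summation by parts then gives $Z_{t+1}\le2\mu\eta t$.

The two events are independent, so both occur with probability at least $\mu/6\ge T^{-4}$. On their intersection,
\[
\mu_1U_{t+1}-\mu Z_{t+1}\ge\eta t(\mu_1/6-2\mu^2)=0\qquad\text{for all }t .
\]
Hence every iterate has gradient $(\mu_1,-\mu)$, and $\RT\ge\mu^2\ge kT^{-1/3}/\sqrt{\log T}$. \qed

\end{document}
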